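\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\CC}{\mathbb C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\WW}{\mathcal W}
\newcommand{\TT}{\mathcal T}
\newcommand{\dd}{\partial}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cpa}[1]{#1\langle\langle Q\rangle\rangle}

\begin{document}

\title{Non-degenerate potentials for cluster varieties associated to surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a potential whose Jacobian algebra has the least possible finite dimension is non-degenerate, and that the converse holds for every quiver with a reddening sequence. For a quiver with a maximal green sequence, non-degeneracy can be checked along that one sequence.

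The main application is the classification of non-degenerate potentials for moduli spaces of framed $PGL_n$-local systems, $n\geq3$, on a closed surface with at least two punctures (at least six on the sphere). Their right-equivalence classes are the points of an explicit smooth variety of dimension $|P|\binom{n-1}{2}+n-1$, where $P$ is the set of punctures.
\end{abstract}

\maketitle

\section{Introduction.}

A quiver with potential $(Q,W)$ defines a $CY_3$ $A_\infty$-category \cite{KS}, and mutation \cite{DWZ1} preserves this category up to equivalence \cite{KY}. A cluster variety involves all sequences of mutations of $Q$. So $W$ categorifies the whole variety only if it is \emph{non-degenerate}, that is, if no sequence of mutations of $(Q,W)$ creates a $2$-cycle. Such potentials exist over $\CC$ \cite{DWZ1}. The proof removes countably many hypersurfaces from an infinite-dimensional space. It does not say which potentials remain, or how many parameters they depend on.

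For quivers of braid words, Abrikosov \cite{A17} described a finite-dimensional family of primitive potentials, preserved by the mutations that come from braid relations. We study both questions for all potentials and all mutations. Write $J(W)$ for the completed Jacobian algebra.

\begin{theorem}\label{A}
Let $Q$ be a quiver without loops and $2$-cycles, and let $\delta$ be the least value of $\dim J(W)$ over all complex potentials $W$.
\begin{enumerate}
\item If $\delta<\infty$, then every $W$ with $\dim J(W)=\delta$ is non-degenerate. These potentials form a non-empty Zariski open set, defined over $\mathbb Q$ by conditions on the terms of length at most $\delta+1$.
\item If $Q$ has a reddening sequence, then $\delta<\infty$, and $W$ is non-degenerate if and only if $\dim J(W)=\delta$.
\item If $Q$ has a maximal green sequence, then $W$ is non-degenerate if and only if no $2$-cycle appears when $(Q,W)$ is mutated along this sequence.
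\end{enumerate}
\end{theorem}

Together with finite determinacy \cite[Theorem 3.16]{HZ1}, part (ii) shows that the $CY_3$ categories of a cluster variety with a reddening sequence form one finite-dimensional family. Our second result computes this family in higher Teichm\"uller theory.

Let $S$ be a closed connected oriented surface, and $\TT$ a triangulation whose vertex set is the set of punctures $P$. We assume:
\begin{equation}\label{hyp}
\begin{gathered}
\text{every puncture has valency at least $4$, and the lift of $\TT$}\\
\text{to the universal cover $\widetilde S$ is a simplicial complex.}
\end{gathered}
\end{equation}
Such a triangulation exists unless $S$ is a sphere with fewer than six punctures. For $n\geq3$ let $Q_{\TT,n}$ be the Fock--Goncharov quiver for $PGL_n$ \cite{FG}; it is recalled in section 3. It has black and white faces, and concentric cycles $L_{p,1},\dots,L_{p,n-1}$ around each puncture $p$. For a collection of series $f_{p,k}\in\zeta\CC[[\zeta]]$ put
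$$
W_f=\sum(\text{black faces})-\sum(\text{white faces})+\sum_{p,k}f_{p,k}(L_{p,k}).
$$
We call $f$ \emph{regular} if
\begin{equation}\label{reg}
f'_{p,i}(0)+f'_{p,i+1}(0)+\dots+f'_{p,j}(0)\neq0\qquad\text{for all $p$ and }1\le i\le j\le n-1.
\end{equation}
Thus there is one condition for each puncture and each positive root. Fix $p_0\in P$. Let $\Sigma$ be the set of regular collections of polynomials such that
$$
\deg f_{p_0,k}\le k,\qquad\text{and for $p\neq p_0$:}\quad f_{p,1}=\zeta,\quad \deg f_{p,k}\le k-1\ \ (k\geq2).
$$
It is the complement of a hyperplane arrangement in an affine space of dimension
$$
D=|P|\binom{n-1}{2}+n-1 .
$$

\begin{theorem}\label{B}
Let $n\geq3$ and let $\TT$ satisfy \eqref{hyp}.
\begin{enumerate}
\item Every non-degenerate potential on $Q_{\TT,n}$ is right-equivalent to some $W_f$.
\item If $f$ is regular, then $W_f$ is non-degenerate. If $|P|\geq2$, the converse holds.
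\item If $f$ is regular, then $W_f$ is right-equivalent to $W_\sigma$ for exactly one $\sigma\in\Sigma$.
\end{enumerate}
In particular, for $|P|\geq2$ the right-equivalence classes of non-degenerate potentials are in bijection with $\Sigma$.
\end{theorem}

We compare these results with earlier work. Non-degeneracy was known for rigid potentials \cite{DWZ1}, including those of plabic fences \cite{CG}, and for a class of graded Calabi--Yau potentials \cite{TV}. The potentials of Theorem \ref{B} are not rigid. For $n=2$, non-degeneracy is due to Labardini-Fragoso \cite{LF}, and the classification to \cite{GLS,GLM}.

For $n\geq3$, Goncharov \cite{G} constructed potentials compatible with flips, and Smith \cite{Sm} realized certain generic potentials in Fukaya categories. Abrikosov \cite{A18} classified the primitive potentials. For $n=3$ he also classified the ``strongly generic'' ones, found $|P|+2$ parameters, and expected finite-dimensionality for all $n$. Part (iii) confirms this expectation under \eqref{hyp} and agrees with his count. To our knowledge, non-degeneracy under all mutations was open for $n\geq3$.

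The part of $Q_{\TT,n}$ around $p$ is a quiver $Q(\widetilde x)$ of \cite{A17}, where $x$ is a product of $\val(p)$ reduced words for the longest element of $S_n$. The face terms restrict to a primitive potential on it. Condition \eqref{reg} says what must be added to them.

We do not treat other Lie types or surfaces with boundary. For one puncture we do not claim that regularity is necessary; for $n=2$ it is not \cite{GLM}.

\medskip
Both theorems rest on one observation. A $2$-cycle gives a non-nilpotent representation of an arbitrarily small deformation of the potential, and such representations survive mutation. So it suffices to exclude them on the initial quiver.

The paper is organized as follows. Section 2 proves this criterion and Theorem \ref{A}. Section 3 studies cycles in $Q_{\TT,n}$. Section 4 proves parts (i) and (ii) of Theorem \ref{B}, and section 5 proves part (iii).

\section{Quivers with potential and a test for non-degeneracy.}

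\subsection{Generalities.}
We use the terminology of \cite{DWZ1}. Quivers have no loops, and paths are written from left to right. For a commutative $\CC$-algebra $\Lambda$, let $\cpa\Lambda$ be the completed path algebra and $\mm$ its arrow ideal. The algebra $J(W)$ is its quotient by the closure of the ideal $(\dd_aW)$, so identities in $J(W)$ can be checked modulo each $\mm^N$.

A \emph{vector field} $\xi$ assigns to each arrow $a$ a possibly infinite combination $\xi(a)$ of paths parallel to $a$. Put $\xi W=\sum_a\xi(a)\dd_aW$. The \emph{deformation space} $\Def(W)$ is the space of all potentials modulo the closure of $\{\xi W\}$. Over $\CC$ these spaces are linearly compact, so images of continuous linear maps and sums of two closed subspaces are closed.

\subsection{Stably nilpotent potentials.}
Put $R=\CC[[t]]$ and $K=\CC((t))$. A \emph{deformation} of a complex potential $W$ is a potential $\WW$ over $R$ with $\WW\equiv W$ modulo $t$. It may have quadratic terms.

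\begin{definition}
A \textbf{small representation} of $\WW$ is a representation $M$ of $Q$ by free $R$-modules of finite rank such that $M/tM$ is nilpotent and all $\dd_a\WW$ act by zero. (The first condition makes $\cpa R$ act by convergent series.) The potential $W$ is \textbf{stably nilpotent} if all small representations of all its deformations are nilpotent.
\end{definition}

This property is invariant under right-equivalence.

\begin{theorem}\label{crit}
A stably nilpotent potential on a quiver without $2$-cycles is non-degenerate.
\end{theorem}

\noindent This follows by induction from the next two lemmas.

\begin{lemma}
If $(Q,W)$ is reduced and $Q$ has a $2$-cycle, then $W$ is not stably nilpotent.
\end{lemma}
\begin{proof}
Let $a_r:i\to j$ and $b_s:j\to i$ be the arrows between two vertices of a $2$-cycle. Put $R$ at $i$ and $j$ and zero elsewhere. Let $a_1,b_1$ act by $t$ and all other arrows by zero. This representation is not nilpotent. The derivatives $\dd_{a_r}W$ and $\dd_{b_s}W$ act by scalars $A_r,B_s\in t^3R$, and $A_1=B_1$ because only powers of $a_1b_1$ contribute. So we have a small representation of
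$$
\WW=W-\sum_r t^{-1}A_r\,a_rb_1-\sum_{s>1}t^{-1}B_s\,a_1b_s.\qedhere
$$
\end{proof}

\begin{lemma}\label{mut}
Let $(Q,W)$ be reduced, and let $k$ be a vertex on no $2$-cycle. Then $W$ is stably nilpotent if and only if $\mu_kW$ is.
\end{lemma}
\begin{proof}
Mutation is an involution \cite[Theorem 5.7]{DWZ1}. So it suffices to turn a non-nilpotent small representation $M$ of a deformation $\WW$ into one for $\mu_kW$. We use a simplified form of the mutation of representations from \cite{DWZ1}.

The premutation $\widetilde\mu_k\WW=[\WW]+\sum[ab]b^*a^*$ deforms $\widetilde\mu_kW$. Consider
$$
M_{\rm in}\xrightarrow{\ \alpha\ }M_k\xrightarrow{\ \beta\ }M_{\rm out}\xrightarrow{\ \gamma\ }M_{\rm in},
$$
where $\alpha,\beta$ are given by the arrows at $k$, and $\gamma$ by the derivatives $\dd_{[ab]}[\WW]$. The relations at $k$ say that $\gamma\beta=0$ and $\alpha\gamma=0$. Define $\widetilde M$ by keeping $M$ away from $k$ and setting
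\begin{equation}\label{Mt}
\widetilde M_k=\im\gamma .
\end{equation}
Let the arrows $[ab]$ act by $\beta\alpha$, the $b^*$ by $-\gamma$, and the $a^*$ by the inclusion. All relations of $\widetilde\mu_k\WW$ hold. The entries of $\gamma$ lie in $\mm$, so $\widetilde M/t\widetilde M$ is nilpotent. Every path of $Q$ with ends different from $k$ is a path of the new quiver, so $\widetilde M$ is not nilpotent.

After a right-equivalence we have $\widetilde\mu_kW=\mu_kW+\sum a_ib_i$, where the $a_i,b_i$ are the arrows of the trivial part. Suppose that modulo $t^N$ the deformed potential equals $\sum a_ib_i$ plus terms free of these arrows. Write its remaining terms of order $N$ as $t^N\sum(a_iu_i+v_ib_i)$. The substitution $a_i\mapsto a_i-t^Nv_i$, $b_i\mapsto b_i-t^Nu_i$ removes them. In the limit we get $\WW'+\sum a_ib_i$, where $\WW'$ deforms $\mu_kW$. Then $a_i,b_i$ act by zero, and $\widetilde M$ becomes a non-nilpotent small representation of $\WW'$.
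\end{proof}

\subsection{Proof of Theorem \ref{A}.}
(i) For a potential $U$ over a field, let $\delta_N(U)$ be the dimension of $J(U)/\mm^N$. It is the corank of a matrix whose entries are integral linear forms in the coefficients of $U$ of length at most $N$. The sequence $0=\delta_0\le\delta_1\le\cdots$ is constant from its first repetition on, and then equals $\dim J(U)$. Hence $\dim J(U)=\delta$ is equivalent to the open condition $\delta_{\delta+1}(U)\le\delta$. Also $\delta_\delta(U)\geq\delta$ for all complex $U$. This is an identical vanishing of minors, so it holds over $K$ too.

Let $\dim J(W)=\delta$, and let $M$ be a small representation of a deformation $\WW$. Put $A=\cpa R/(\mm^\delta,\dd_a\WW)$, and let $B$ be the image of $\cpa R$ in $\operatorname{End}_R(M)\times A$. It is a finitely generated $R$-module. By the Artin--Rees lemma $\mm^N$ maps into $tB$ for large $N$. So $B/tB$ is a quotient of $J(W)$, and $\dim B\otimes K\le\delta$. But $B\otimes K$ surjects onto $A\otimes K$, which has dimension at least $\delta$. The two algebras therefore coincide, and $\mm^\delta$ kills $M$. Thus $W$ is stably nilpotent, and Theorem \ref{crit} applies.

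\smallskip
(ii) Let $W$ be non-degenerate. At the end of a reddening sequence the $g$-vectors are the negatives $-e_i$ of the basis vectors \cite{BDP,NZ}. (If conventions require it, pass to the opposite quiver; this does not affect $\dim J(W)$.) We use the following facts from \cite[Theorem 5.1, Proposition 3.1, Corollaries 7.2 and 8.3]{DWZ2}. Each cluster variable comes from a finite-dimensional decorated nilpotent module $(M,V)$. Its dimension vector is the degree of the $F$-polynomial, and its $g$-vector is
$$
g_k=\dim\operatorname{Ext}^1(S_k,M)+\dim V_k-\dim\operatorname{Hom}(S_k,M).
$$
Moreover, if $\operatorname{Hom}(S_k,M)\neq0$, then the first two terms vanish.

So the module $M^i$ with $g$-vector $-e_i$ has socle $S_i$, and $\operatorname{Ext}^1(S_k,M^i)=0$ for all $k$. It is therefore the injective hull of $S_i$ over $J(W)/\mm^N$ for all large $N$. Hence $\dim J(W)=\sum_i\dim M^i$. This number is finite and does not depend on the non-degenerate potential $W$. By (i) it equals $\delta$. The proof of (i) now also gives:
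\begin{equation}\label{conv}
\begin{gathered}
\text{if $Q$ has a reddening sequence,}\\
\text{then every non-degenerate potential is stably nilpotent.}
\end{gathered}
\end{equation}

\smallskip
(iii) Suppose that no $2$-cycle appears along the sequence, but $W$ is not stably nilpotent. Passing to a subquotient, choose a non-nilpotent small representation $M$ with $M\otimes K$ simple. Put $r_i=\rk M_i$. Over $K$ the map $\alpha$ at any vertex $k$ is surjective and $\beta$ is injective. So the module \eqref{Mt} has rank
$$
r_k'\le\min(\rk M_{\rm in},\rk M_{\rm out})-r_k .
$$
The representation $\widetilde M\otimes K$ is again simple. Indeed, away from $k$ a subrepresentation is zero or everything, and $\widetilde M\otimes K$ has no submodule or quotient $S_k$.

Transport $M$ along the sequence and consider $v=\sum_ir_ic_i$, where the $c_i$ are the current $c$-vectors. At a green vertex $k$ we have $c_k\geq0$, $c_k'=-c_k$ and $c_i'=c_i+n_ic_k$. Here $n_i$ counts the arrows between $i$ and $k$ in one fixed direction, so $\sum n_ir_i$ is $\rk M_{\rm in}$ or $\rk M_{\rm out}$. Thus
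$$
v'-v=\Big(\sum_in_ir_i-r_k-r_k'\Big)c_k\geq0 .
$$
At the start $v$ is non-negative and non-zero. At the end all $c_i\le0$, so $v\le0$. This contradiction proves the ``if'' part, and the other part is the definition. \qed

\section{Quivers $Q_{\TT,n}$ and their cycles.}

\subsection{Construction.}
To obtain \eqref{hyp} on a sphere, take a bipyramid. In positive genus, start from a one-vertex triangulation, and repeatedly cut along a loop and insert an annulus made of two triangles. All valencies stay at least $6$, so the lift is a CAT(0) complex of equilateral triangles and is simplicial. Note that \eqref{hyp} excludes self-folded triangles.

In each triangle take barycentric coordinates with $v_1+v_2+v_3=n$, numbered according to the orientation. \emph{Side} $i$ is $\{v_i=0\}$. The vertices of $Q=Q_{\TT,n}$ are the integer points other than the corners. Those on the sides are \emph{edge vertices}. The arrows are the steps
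$$
x=(1,-1,0),\qquad y=(0,1,-1),\qquad z=(-1,0,1)
$$
between vertices, except those that run along a side. The coordinates are defined up to a cyclic permutation, and each statement below holds for all three choices.

Let $p$ be the corner $(0,0,n)$. The \emph{level} of a vertex with respect to $p$ is $n-v_3$. So $x$ preserves the level, $y$ raises it and $z$ lowers it. At level $k$ the path $x^k$ goes from side 1 to side 2; we call it a \emph{turn}. The turns of level $k$ around $p$ form the cycle $L_{p,k}$. Every arrow occurs exactly once among these cycles.

The path $d=xz$ starting on side 1 returns to that side one level lower; we call it a \emph{slide}. The slides of the triangle across that side go one level up and are denoted by $u$.

The \emph{black faces} are the cycles $xyz$. The \emph{white faces} are the cycles $xzy$ and the quadrilaterals $ud$. Attaching all faces to $Q$ gives $S$ with one disc removed at each puncture. Each arrow lies in one black face and, unless it is on some $L_{p,1}$, in one white face. Setting $f=0$ gives the face potential $W_0$. Its cubic part is denoted by $W^{(3)}$.

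Let $\widetilde Q$ be the lift of $Q$ to $\widetilde S$. The \emph{star} of a puncture $p$ of $\widetilde S$ is the set of vertices of level less than $n$ in the triangles at $p$. All other vertices are given level $n$. A vertex lies in at most three stars, and an edge vertex lies only in the stars of the ends of its edge.

\begin{lemma}\label{basic}
The quiver $Q$ has no multiple arrows and no $2$-cycles. Every $3$-cycle is a face, and faces have no chords.
\end{lemma}
\begin{proof}
An arrow between two edge vertices lies on some $L_{p,1}$. These are disjoint simple cycles of length at least $4$, and no arrow joins two vertices of one edge. Any other arrow has an end inside a triangle. If an arrow from the interior of a triangle ends on $L_{p,1}$, then the next arrow of $L_{p,1}$ lies in the same triangle. So multiple arrows and cycles of length at most $3$ would lie in a single triangle, where the claims are clear. Opposite vertices of a quadrilateral lie on one edge or inside different triangles, so they are not joined.
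\end{proof}

On each triangle put $\phi=v_{i+1}/6$ on side $i$, and $\phi=0$ inside. Give an arrow $a$ of that triangle the \emph{degree}
$$
\deg a=\tfrac13+\phi(t(a))-\phi(s(a)).
$$
Then faces have degree $1$, slides have degree $\frac12$, and turns have degree $\frac n6$. So $W_0$ is homogeneous and $\deg L_{p,k}\geq2$. Degrees of arrows can be negative, but paths of large degree are long.

\subsection{Straightening of paths.}
A \emph{move} is an application of a relation $\dd_aW_0=0$. It exchanges the complements of $a$ in its two faces, or replaces the complement in the black face by $0$ if $a$ is on some $L_{p,1}$.

\begin{lemma}\label{str}
\begin{enumerate}
\item Finitely many moves turn a path starting on an edge $e$ into $0$ or into $Es$. Here $E$ is a product of slides along $e$, and $s$ is a subpath of a power of some $L_{p,k}$, with $p$ an end of $e$.
\item Finitely many moves and cyclic shifts turn any cycle into $0$ or into a power of some $L_{p,k}$.
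\item Modulo the relations of $W^{(3)}$ and cyclic shifts, any cycle is $0$ or a product of turns and slides.
\end{enumerate}
\end{lemma}
\begin{proof}
Start on side 1 at level $k$, and let $i\geq1$. Commuting the last step to the left gives, whenever the left sides are defined,
\begin{equation}\label{one}
x^iz=dx^{i-1},\qquad x^iy=ux^i\ \ (k<n-1),\qquad x^iy=0\ \ (k=n-1).
\end{equation}
The first identity uses only triangular faces. In the second, the last move $xy=ux$ uses a quadrilateral on side 1. In the third, quadrilaterals on side 3 turn $x^iy$ into $xy$ times slides, and $xy=0$ because the third arrow of its face is on a cycle of level one. Slides on side 2 pass through a turn:
\begin{equation}\label{two}
x^ku=x^kyx=ux^{k+1},\qquad x^kd=x^{k-1}zx=dx^{k-1}.
\end{equation}
Part (i) follows from \eqref{one} and \eqref{two} by induction on the length.

In a path without edge vertices, any two adjacent distinct steps can be transposed using triangular faces. So for a cycle without edge vertices we either reach a cycle with an edge vertex, or bring a step $z$ to the front. In the second case we shift the base point by $z$ and repeat. Hence in (ii) and (iii) we may assume that the cycle starts on an edge $e$.

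For $W^{(3)}$ the first identity of \eqref{one} holds, and $x^iy=0$ for every $k$. Cutting a cycle at its edge vertices gives (iii).

For (ii), write the cycle as $Es$. Suppose that $s$ is non-trivial and ends on the side of $e$ on which it begins. After a cyclic shift, \eqref{two} makes its last and first turns adjacent. They lie in one triangle, and $x^ky^{n-k}=0$ by \eqref{one}. In the remaining case $s=L_{p,k}^j$ with $j\geq0$, and $E$ is closed. At a vertex of $e$, both $ud$ and $du$ equal a black face, which is $0$ at the two extreme vertices. So $E=(ud)^r$. If $r>0$, a cyclic shift and \eqref{two} lower $k$ by one, and at $k=1$ we get $0$.
\end{proof}

From now on the series $f_{p,k}$ may have coefficients in any $\Lambda$. Regularity then means that the sums \eqref{reg} are invertible. Since $W_f$ lifts to $\widetilde Q$, we can compute in the completed Jacobian algebra $\widetilde J$ of $\widetilde Q$ and project to $J(W_f)$. Part (ii) below extends the vanishing of zigzag paths found by Ladkani \cite{La} for $n=2$.

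\begin{lemma}\label{loc}
\begin{enumerate}
\item Modulo each $\mm^N$, the space $\Def(W_f)$ is spanned by the powers of the $L_{p,k}$.
\item Suppose that one of two composable paths visits every edge at a puncture $r$, and the other visits a vertex outside the star of $r$. Then their product is $0$ in $\widetilde J$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $W_f$, a move holds up to paths of higher degree with the same ends in $\widetilde Q$. Modulo $\mm^N$ only finitely many degrees occur, so we can use descending induction on the degree. Then (i) follows from Lemma \ref{str}(ii).

In the same way, Lemma \ref{str}(i) shows that a path from an edge $e$ to a vertex $v$ vanishes unless $v$ is in the star of an end of $e$. Reversing the orientation of $S$ gives the same for paths from $v$ to $e$. Now let $v$ be outside the star of $r$. As $r$ has at least four neighbours, $v$ is also outside the star of some neighbour $r'$. Taking $e=rr'$ gives (ii).
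\end{proof}

\subsection{Relations along an edge.}
Choose series $F_{p,1},\dots,F_{p,n}\in\zeta\Lambda[[\zeta]]$ with $F_{p,k+1}-F_{p,k}=f_{p,k}$, and put $\mu_{p,i}=\zeta F'_{p,i}$. Regularity says that $\mu_{p,i}-\mu_{p,j}$ is $\zeta$ times a unit for $i\neq j$. For a polynomial $H(\zeta,w)$ without constant term, define the potential
$$
\rho_p(H)=\sum_{k=1}^{n-1}\Big(H(\zeta,\mu_{p,k+1})-H(\zeta,\mu_{p,k})\Big)\Big|_{\zeta=L_{p,k}} .
$$

\begin{proposition}\label{edge}
Let $f$ be regular.
\begin{enumerate}
\item Each $L_{p,k}$ is nilpotent in $J(W_f)$.
\item If $\sum_{p\in P}H_p(0,w)=0$, then $\sum_{p\in P}\rho_p(H_p)=0$ in $\Def(W_f)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $e=pq$ be an edge in $\widetilde S$, and number its vertices by their level $k$ with respect to $p$. Let $\zeta,\zeta'\in\widetilde J$ be the sums of the cycles $L_{p,k}$ and $L_{q,n-k}$ based at these vertices. By Lemma \ref{loc}(ii), $\zeta\zeta'=\zeta'\zeta=0$.

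We claim that $\zeta$ commutes with $u$ and $d$. For $W_0$ this follows from \eqref{two}. The moves used there are applied to paths that wind once around $p$, and they involve only arrows $a$ joining two levels of $p$. Such an arrow lies on a cycle around a neighbour $r$ of $p$. So for $W_f$ the error term of a move contains an inserted piece that visits every edge at $r$. The inner vertices of the removed piece meet at most one edge. Hence the rest of the path still visits an edge at $p$ other than $pr$, and the error term vanishes by Lemma \ref{loc}(ii). The same holds for $\zeta'$.

Let $B$ be the black face at the vertex $k$ whose first arrow is on $L_{p,k}$. Its last arrow is on $L_{q,n-k}$. The relations of these two arrows give
$$
B-du+\zeta f'_{p,k}(\zeta)=0,\qquad B-ud+\zeta'f'_{q,n-k}(\zeta')=0,
$$
where $du=0$ for $k=1$ and $ud=0$ for $k=n-1$. Put $\mu_i=\mu_{p,i}(\zeta)+\mu_{q,n+1-i}(\zeta')$. Subtracting, we can define $w$ at the vertex $k$ by
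\begin{equation}\label{w}
w=ud+\mu_{k+1}=du+\mu_k .
\end{equation}
This is a deformed preprojective relation of the kind studied in \cite{ER}. It shows that $w$ commutes with $u,d,\zeta,\zeta'$.

By \eqref{w} and induction from the two ends of $e$, both $\prod_{i\le k}(w-\mu_i)$ and $\prod_{j>k}(w-\mu_j)$ vanish at the vertex $k$. So does their resultant $\prod_{i\le k<j}(\mu_j-\mu_i)$. Its product with $\zeta$ is $\zeta^{k(n-k)+1}$ times a unit. This proves (i).

For a series $G(\zeta,\zeta',w)$ without constant term, let $\tau_k(G)\in\Def(W_f)$ be the class of its value at the vertex $k$. Put $\tau_0=\tau_n=0$. By \eqref{w} and a cyclic shift, $\tau_i-\tau_{i-1}$ kills all multiples of $w-\mu_i$. Summing over $i=1,\dots,n$ gives
$$
\sum_{k=1}^{n-1}\tau_k\big(G|_{w=\mu_{k+1}}-G|_{w=\mu_k}\big)=0 .
$$
Recall that $\zeta\zeta'=0$. If $G=H(\zeta,w)$ is divisible by $\zeta$, this identity says $\rho_p(H)=0$. If $G=w^j$, it says $\rho_p(w^j)=\rho_q(w^j)$. Since $S$ is connected, (ii) follows.
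\end{proof}

\section{Non-degenerate potentials on $Q_{\TT,n}$.}

\begin{proposition}\label{nf}
A complex potential $U$ in which every face has a non-zero coefficient is right-equivalent to some $W_f$.
\end{proposition}
\begin{proof}
The union of the faces is a connected surface with boundary, so its second cohomology vanishes. As in \cite{A17}, we can therefore rescale the arrows so that the face part of $U$ is $W_0$. Faces have no chords, so the unitriangular substitutions below do not change this part.

First we use the length. The cubic part of $U$ is $W^{(3)}$. For $\ell=4,5,\dots$, Lemma \ref{str}(iii) writes the terms of length $\ell$ as $\xi W^{(3)}$ plus products of turns and slides. The substitution $a\mapsto a-\xi(a)$ removes $\xi W^{(3)}$ and otherwise changes only longer terms. In the limit, all terms of $U-W_0$ are products of turns and slides.

Each such factor has degree at least $\frac12$. By \eqref{hyp}, a closed product of at most two factors is a quadrilateral. So all terms of $U-W_0$ now have degree greater than $1$.

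Next we use the degree. Take $h\in\frac16\mathbb Z$, $h>1$, in increasing order. By Lemma \ref{str}(ii) and linear compactness, the part of $U$ of degree $h$ is $\xi W_0$ plus a combination of powers of the $L_{p,k}$. Here $\xi$ raises degrees by $h-1$, so each $\xi(a)$ lies in $\mm^2$. The substitution $a\mapsto a-\xi(a)$ removes $\xi W_0$ and otherwise changes only higher degrees. These substitutions converge, because paths of large degree are long.
\end{proof}

We need some explicit representations of $\widetilde Q$. Fix a puncture $p$ and levels $1\le i\le j\le n-1$. Put
$$
\zeta=t^{\val(p)},\qquad c_k=\mu_{p,i}(\zeta)-\mu_{p,k+1}(\zeta).
$$
Let $M(p;i,j)$ have the module $R$ at each vertex of levels $i,\dots,j$ in the star of $p$, and zero elsewhere. In each triangle at $p$:
\begin{itemize}
\item $x$ acts by $t$ if it starts on side 1, and by $1$ otherwise;
\item $y$ acts by $1$;
\item $z$, going from level $k+1$ to level $k$, acts by $c_k/t$ if it ends on side 1, and by $c_k$ otherwise.
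\end{itemize}
Consider a cycle in these levels with winding number $m$ around $p$, which has $e_k$ arrows from level $k+1$ to level $k$. The number of its arrows $x$ leaving side 1, minus the number of its arrows $z$ arriving there, is $m\val(p)$. So it acts by
\begin{equation}\label{value}
\zeta^m\prod_kc_k^{e_k}.
\end{equation}

\begin{lemma}\label{thin}
All relations of $W_f$ hold in $M(p;i,j)$, except possibly those of the arrows $a$ of $L_{p,j}$. For these, $a\,\dd_aW_f$ acts by $\mu_{p,j+1}(\zeta)-\mu_{p,i}(\zeta)$.
\end{lemma}
\begin{proof}
Only arrows with both ends in the support matter. Cycles around other punctures leave the star and act by zero. For an arrow between two levels, the complements in its two faces act by the same monomial. For an arrow $a$ of level $k<j$, the element $a\,\dd_aW_f$ acts by $c_k-c_{k-1}+\mu_{p,k+1}-\mu_{p,k}=0$; note that $c_{i-1}=0$. For $k=j$ the term $c_k$ is absent.
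\end{proof}

\begin{proposition}\label{sn}
A complex potential $W_f$ is stably nilpotent if and only if $f$ is regular.
\end{proposition}
\begin{proof}
Let $f$ be regular and let $\WW$ be a deformation. Suppose that $\WW\equiv W_g+t^NU$ modulo $t^{N+1}$, where $g\equiv f$ modulo $t$. By Lemma \ref{loc}(i), $U$ is $\xi W_f$ plus a series in the $L_{p,k}$. The substitution $a\mapsto a-t^N\xi(a)$ and a change of $g$ remove $t^NU$. In the limit $\WW$ becomes $W_g$, with $g$ regular over $R$.

Let $M$ be a small representation of $W_g$. By Proposition \ref{edge}(i), all powers of the $L_{p,k}$ have trace zero on $M$. By Lemma \ref{loc}(i), so do all cycles. Thus the image of $\mm$ generates an algebra of traceless operators on $M\otimes K$. In characteristic zero such an algebra is nilpotent.

Conversely, suppose that the sum \eqref{reg} vanishes for some $p,i,j$. Then $(\mu_{p,j+1}-\mu_{p,i})/\zeta$, evaluated at $\zeta=t^{\val(p)}$, is an element $c\in tR$. Deform $f_{p,j}$ to $f_{p,j}-c\zeta$. By Lemma \ref{thin}, $M(p;i,j)$ satisfies all relations of the deformed potential. Modulo $t$, the arrows $z$ and the first arrows of all turns act by zero, so the reduction is nilpotent. But $L_{p,i}$ acts by $t^{\val(p)}\neq0$. Pushing forward to $Q$ gives a non-nilpotent small representation.
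\end{proof}

\noindent\emph{Proof of Theorem \ref{B}(i),(ii).} A chordless cycle has a non-zero coefficient in every non-degenerate potential \cite[Proposition 2.4]{GLS}. So (i) follows from Lemma \ref{basic} and Proposition \ref{nf}. If $f$ is regular, then $W_f$ is non-degenerate by Proposition \ref{sn} and Theorem \ref{crit}.

For the converse we use a theorem of Goncharov and Shen \cite[Theorem 1.3]{GS}. If $|P|\geq2$ and $\operatorname{genus}(S)+|P|\geq3$, then the Donaldson--Thomas transformation is a cluster transformation; that is, $Q_{\TT,n}$ has a reddening sequence. Now apply \eqref{conv} and Proposition \ref{sn}. \qed

\section{The space of parameters.}

In this section $f$ is complex and regular.

\subsection{Reduction to $\Sigma$.}

\begin{proposition}\label{exist}
The potential $W_f$ is right-equivalent to some $W_\sigma$ with $\sigma\in\Sigma$. For every $\sigma\in\Sigma$, the map $T_\sigma\Sigma\to\Def(W_\sigma)$ is surjective.
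\end{proposition}
\begin{proof}
Rescaling the arrows by a $1$-cocycle preserves the faces and multiplies all $L_{p,k}$ by a factor $h_p$. The only constraint is $\prod h_p=1$. So we can assume $f'_{p,1}(0)=1$ for $p\neq p_0$. Take $F_{p,1}=0$. For each $p$ the numbers $b_{p,i}=F'_{p,i}(0)$ are distinct.

We use Moser's path method, as in \cite{HZ1}. Let $H_p$ be homogeneous polynomials of degree $j\geq2$ with $\sum_pH_p(0,w)=0$. The equations
$$
\dd_sF_{p,i}=H_p(\zeta,\zeta F'_{p,i})
$$
can be solved order by order in $\zeta$, with coefficients polynomial in $s$. The solution $f_s$ satisfies $\dd_sW_{f_s}=\sum\rho_p(H_p)$. By Proposition \ref{edge}(ii) over $\CC[s]$, this equals $\xi_sW_{f_s}$ modulo any given $\mm^N$, with $\xi_s$ polynomial in $s$. Integrating $\xi_s$ shows that the potentials at $s=0$ and $s=1$ are right-equivalent modulo $\mm^N$.

This flow adds $H_p(1,b_{p,i})$ to the coefficient of $\zeta^j$ in $F_{p,i}$, and fixes the lower coefficients. For $p\neq p_0$, choose $H_p$ by interpolation so that this coefficient becomes zero for all $i\le j+1$. The coefficient of $w^j$ in $H_{p_0}$ is then prescribed, and its other coefficients achieve the same for $i\le j$. Doing this for $j=2,3,\dots$ gives $\sigma\in\Sigma$ such that $W_f$ and $W_\sigma$ are right-equivalent modulo every $\mm^N$.

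By Lemma \ref{loc}(i) and Proposition \ref{edge}(i), the space $\Def(W_\sigma)$ is spanned by finitely many powers of the $L_{p,k}$. A potential with finite-dimensional deformation space is right-equivalent to every potential with the same sufficiently high truncation \cite[Theorem 1.1]{HZ2}. This proves the first claim.

For the second, apply the same interpolation for $j=1,2,\dots$ to the linear relations of Proposition \ref{edge}(ii). It reduces any combination of powers of the $L_{p,k}$ to an element of $T_\sigma\Sigma$.
\end{proof}

\subsection{Independence of the parameters.}

\begin{proposition}\label{lower}
There is a surjection $\Psi$ from $\Def(W_f)$ onto a space of dimension at least $D$. It kills all cycles whose length exceeds a bound independent of $f$.
\end{proposition}

The proof needs some counting in the lift $\widehat Q$ of $Q$ to the universal cover of $S\setminus P$, where the triangles form a tree. The triangles at an ideal vertex $r$ form an infinite strip; in each of them take $r=(0,0,n)$. Mark side 2 in each triangle of the strip. In every other triangle mark the side facing the strip. An arrow is \emph{marked} if it is parallel to the marked side of its triangle. Let $\kappa_r$ count the marked arrows in a path.

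The marked arrows in the strip are the arrows $z$. So $\kappa_r$ of a path is at least the amount by which it lowers the level of $r$. A \emph{backward crossing} is a path from side 2 to side 1 of a triangle of the strip.

\begin{lemma}\label{count}
\begin{enumerate}
\item A cycle $\gamma$ in $\widehat Q$ satisfies $\deg\gamma=\kappa_r(\gamma)\geq1$, and its length is bounded in terms of its degree.
\item A backward crossing that starts at level $k$ has $\kappa_r\geq k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Every edge is marked in exactly one of its two triangles, so every face has exactly one marked arrow. The union of the faces is simply connected, so $\kappa_r=\deg$ on cycles. Any given arrow is marked for a suitable $r$, so $\deg\gamma\geq1$.

Suppose side 1 of a triangle is marked. Then the arrows of this triangle that leave side 2 or arrive at side 3 are marked. A cycle that crosses an edge of the tree does so in both directions. Hence $\gamma$ crosses at most $2\deg\gamma$ different edges. It also visits each vertex at most $\deg\gamma$ times.

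(ii) By the remark on levels, we may assume that the path does not return to side 2. Let $q=(n,0,0)$. The level of $q$ rises from $n-k$ to $n$ along the path. An arrow that raises it is parallel to the side through which the cycles around $q$ enter its triangle. In the part of the tree that the path can visit, all these sides are marked.
\end{proof}

\noindent\emph{Proof of Proposition \ref{lower}.}
Let $V_p$ be the quotient of $(\zeta\CC[[\zeta]])^n$ by the tuples $(H(\zeta,\mu_{p,i}))_i$ with $H\in\zeta\CC[[\zeta,w]]$. By Lagrange interpolation, tuples divisible by $\zeta^n$ vanish in $V_p$. Modulo $\zeta^n$ only $\binom n2$ monomials $H$ contribute, so $\dim V_p\geq\binom n2$.

For $h\geq1$ let $\omega_h\in V_p$ be the class of $(\mu_{p,i}^h)_i$. It is zero for $h\geq n$. Let $V$ be $\bigoplus_pV_p$ with the classes $\omega_h$ of different punctures identified. Then
$$
\dim V\geq|P|\tbinom n2-(|P|-1)(n-1)=D .
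$$

\emph{Definition of $\Psi$.} Let $\gamma$ be a cycle in $\widetilde Q$, and let $N(\gamma)$ be the number of stars containing it. If $\gamma$ lies in the star of $p$, let $\Phi_p(\gamma)\in V_p$ be the following tuple. For $i<n$ its $i$-th entry is the scalar by which $\gamma$ acts in $M(p;i,n-1)$, and its last entry is $0$. Otherwise put $\Phi_p(\gamma)=0$. Put
$$
\varepsilon(\gamma)=(1-N(\gamma))\,\omega_{\deg\gamma}
$$
if $\gamma$ is contractible in the punctured surface, and $\varepsilon(\gamma)=0$ if it is not. Define
$$
\Psi(\gamma)=\varepsilon(\gamma)+\sum_p\Phi_p(\gamma)\in V .
$$
For a cycle of $Q$ use a closed lift to $\widetilde Q$, and put $\Psi=0$ if there is none.

Let $\gamma$ lie in the star of $p$, with winding number $m$ and with $e$ arrows $z$. By \eqref{value} the entries of $\Phi_p(\gamma)$ have order at least $m+e$. At most $m\val(p)+e$ arrows $x$ of $\gamma$ start on side 1, so this number is non-negative. Also $\gamma$ has $e$ arrows $y$, and fewer than $n$ consecutive arrows $x$ can avoid starting on side 1. It follows that $m+e\geq1$, and that the length of $\gamma$ is bounded in terms of $m+e$. With Lemma \ref{count}(i), this shows that $\Psi$ is well defined and kills all long cycles.

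We have $\Psi(L_{p,k}^j)=(\zeta^j,\dots,\zeta^j,0,\dots,0)$, with $k$ non-zero entries. Since $(\zeta^j,\dots,\zeta^j)=0$ in $V_p$, the map $\Psi$ is surjective.

It remains to check that $\Psi(b\,\dd_aW_f)=0$, where $a$ is an arrow of $L_{r,k}$ in $\widetilde Q$ and $b$ is a path parallel to $a$. Call the pair \emph{special} if $k=n-1$, the path $b$ lies in the star of $r$, and $b$ is homotopic to $a$ in the punctured surface. Let $e$ be the number of arrows of $b$ that lower the level of $r$.

\emph{The terms $\Phi_p$.} By Lemma \ref{thin} they contribute only if $p=r$, $k=n-1$ and $b$ lies in the star of $r$. Let $m$ be the winding number of $ba^{-1}$. By \eqref{value} the contribution is the tuple $(G(\zeta,\mu_{r,i}))_i$, where
$$
G=(\mu_{r,n}-w)\,\zeta^m\prod_l(w-\mu_{r,l+1})^{e_l},\qquad \sum_l e_l=e .
$$
This is valid for all $i$: if $b$ descends below level $i$, then $G$ has the factor $w-\mu_{r,i}$.

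For $m>0$ the tuple is zero in $V_r$. For $m<0$ the path $b$ starts at level $n-1$ and makes at least $4|m|-1$ successive backward crossings. By Lemma \ref{count}(ii), $e\geq(n-1)+(4|m|-2)$. So the tuple has order $1+m+e\geq n$ and is again zero. For $m=0$ the pair is special, and the class of the tuple is $-\omega_{e+1}$.

\emph{The term $\varepsilon$.} Consider first a contractible cycle $\gamma=b\,\dd_a(L_{r,k}^j)$. It lies in no star except possibly that of $r$. If it lies there, then $\varepsilon(\gamma)=0$. If not, lift it to $\widehat Q$. It has a vertex of level $n$ and at least three successive backward crossings. Choose a crossing that does not contain this visit to level $n$, and let $l$ be its initial level. Going from the vertex to the crossing contributes at least $n-l$ to $\kappa_r$, and the crossing contributes at least $l$. So $\deg\gamma\geq n$ and $\varepsilon(\gamma)=0$.

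The face terms matter only if $b$ is homotopic to $a$ in the punctured surface. If $k=1$, there is one face term, and it lies in no star except possibly that of $r$. If it leaves this star, then $\kappa_r(b)\geq n-1$, so its degree is at least $n$. In both cases $\varepsilon=0$.

If $k>1$, the black and white terms have the same degree. A star containing $b$ contains both faces of $a$, with one exception: for $k=n-1$ the star of $r$ contains only the white face. So the two terms cancel unless the pair is special. For a special pair their degree is $e+1$ by Lemma \ref{count}(i), and they contribute $+\omega_{e+1}$. This cancels the contribution of $\Phi_r$. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{B}(iii).}
Existence is Proposition \ref{exist}. By Propositions \ref{exist} and \ref{lower}, the map $\Psi$ is injective on $T_\sigma\Sigma$ for every $\sigma\in\Sigma$.

For large $N$ let $\mathcal G$ be the algebraic group of right-equivalences modulo $\mm^N$. It is connected, being an extension of a torus by a unipotent group. The tangent space of the orbit of $W_\sigma$ consists of the potentials $\xi W_\sigma$, which $\Psi$ kills. So the tangent spaces of $\Sigma$ and of an orbit meet only in zero, and each orbit meets $\Sigma$ in a finite set.

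Now fix all choices in Propositions \ref{nf} and \ref{exist}. Use monomial formulas for the rescalings and interpolating polynomials of least degree. Choose $\xi$ by continuous linear maps that vanish on the terms to be kept. The reduction then assigns a right-equivalent point $\nu(U)\in\Sigma$ to every stably nilpotent potential $U$; the intermediate collection $f$ is regular by Proposition \ref{sn}. We have $\nu(W_\sigma)=\sigma$.

Only the coefficients of $\zeta^j$ with $j\le n-1$ affect $\nu(U)$, and they are settled after finitely many steps. So $\nu$ is a regular function of finitely many coefficients of $U$. Increase $N$ so that $\nu$ depends only on $U$ modulo $\mm^N$. Then $g\mapsto\nu(gW_\sigma)$ is a morphism from the connected group $\mathcal G$ to a finite subset of $\Sigma$, so it is constant. If $W_{\sigma'}$ is right-equivalent to $W_\sigma$, this gives $\sigma'=\nu(W_{\sigma'})=\sigma$. \qed

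\end{document}
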